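# The Spin(14) matrix factorization is universal and rigid for octic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abuaf and Manivel constructed a symmetric $14\times14$ square root of the octic invariant of $\mathrm{Spin}_{14}$. We prove that it restricts to a square root of the general octic form in four variables, and that the restricted factorization is rigid. This proves their conjecture that the associated rank seven bundles on double octic threefolds are spherical. We also show that these bundles are stable and determine the linear section from which they come. A general double octic carries at least $15\cdot2^{138}$ of them. No computer calculation is used.

## 1. Introduction

We work over $\mathbb C$. Let $V$ be a 14-dimensional space with a nondegenerate symmetric bilinear form. Let $\mathrm{Spin}=\mathrm{Spin}(V)$, and let $\Delta$ be a half-spin representation, of dimension 64. The invariant ring of $\Delta$ is generated by an irreducible octic $J$ [SK]. The main theorem of Abuaf and Manivel [AM, §2.3] gives an equivariant quartic map $M$ from $\Delta$ to the self-adjoint endomorphisms of $V$ such that
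$$M^2=J\cdot \mathrm{Id}_V .$$

Let $S_d$ be the space of forms of degree $d$ on $\mathbb C^4$. View $z\in\Delta\otimes S_1$ as a linear map $\mathbb C^4\to\Delta$, and put
$$\varphi(z)=J\circ z\in S_8,\qquad M_z=M\circ z\in \mathrm{End}(V)\otimes S_4 .$$
Suppose that $f=\varphi(z)$ defines a smooth surface. The double cover $\pi:X_f=\{y^2=f\}\to\mathbb P^3$ is then a Calabi–Yau threefold. Letting $y$ act on $V\otimes\mathcal O_{\mathbb P^3}$ by $M_z$ defines a maximal Cohen–Macaulay sheaf $E_z$ on $X_f$, hence a vector bundle of rank seven. One has $E_z\simeq\operatorname{coker}(y-M_z)\simeq\ker(y-M_z)(4)$. Up to a twist, $E_z$ and its image under the deck involution are the two bundles of [AM, §2.4].

### Previous results

Iliev and Manivel [IM1] singled out four invariant hypersurfaces whose linear sections of a suitable dimension have as many parameters as the general hypersurface of the same degree. In three cases the general hypersurface is known to be such a section:

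* the Pfaffian quintic, by Beauville and Schreyer [B];
* the Cartan cubic, by Iliev and Manivel [IM2], who obtain spherical bundles of rank nine;
* the Igusa quartic, by Abuaf [A], who obtains spherical bundles of rank six with the help of Macaulay2.

The fourth case is $J$, where the count is $4\cdot64-91=165=\dim S_8$. In [AM, §2.4], Abuaf and Manivel expect the general octic to be a section in finitely many ways, and they conjecture that the general $E_z$ is spherical. They also ask for the number of such sections, and how to reconstruct the section from the bundle. To my knowledge these questions have remained open.

In rank two, Vacca [V, Theorem 4.6 and Remark 4.7] has shown that a general double octic carries at least two stable spherical Ulrich bundles.

### The new result

**Theorem.** *There is a dense open set of smooth octics $f\in S_8$ for which the following hold.*

1. *The fibre $\varphi^{-1}(f)$ is nonempty and is a finite union of $\mathrm{Spin}$-orbits.*
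2. *For every $z\in\varphi^{-1}(f)$, the bundle $E_z$ is slope-stable and spherical:*
$$H^i(X_f,\mathcal End\,E_z)=\mathbb C,\ 0,\ 0,\ \mathbb C\qquad(i=0,1,2,3).$$
3. *For $z,z'\in\varphi^{-1}(f)$, one has $E_z\simeq E_{z'}$ if and only if $z$ and $z'$ lie in the same orbit.*
4. *The number of orbits is at least $15\cdot2^{138}$.*

Parts 1 and 2 prove the expectation and the conjecture of [AM]. Part 4 is only a lower bound; I do not determine the exact number.

The proof degenerates $f$ to a product of eight linear forms indexed by $\mathbb F_2^3$. To first order, the deformation problem then lives on the 28 double lines, and it is solved by an argument modelled on Kirchhoff's theory of electrical networks. The eight weights we use come from the classical Hamming code description of $8A_1\subset E_8$.

## 2. Degeneration to eight planes

### 2.1. Weights

Let $A=\mathbb F_2^3$. The letters $G,H,I,K$ denote affine planes of $A$; there are 14 of them. Call $H,K$ *transverse* if $K\ne H,H^c$. In that case
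$$G(H,K)=(H\cap K)\cup(H^c\cap K^c)$$
is again a plane.

Fix a maximal torus $T$. Write the weights of $V$ as $\pm\chi_k$, where the $\chi_k$ are orthonormal and $k$ runs over the seven nonzero linear forms on $A$. We may assume that the weights of $\Delta$ are the $\frac12\sum\pm\chi_k$ with an even number of minus signs. For $a\in A$ and $H=\{k=i\}$, put
$$w_a=\tfrac12\sum_k(-1)^{k(a)}\chi_k,\qquad u_H=(-1)^i\chi_k=\tfrac12\sum_{a\in H}w_a .$$
Then $(w_a,w_b)=2\delta_{ab}-\frac14$, and $\sum w_a=0$ is the only linear relation among the $w_a$.

The other 56 weights of $\Delta$ are the $u_G-w_d$ with $d\in G$. Indeed, these arise from the $-w_d$ by changing one sign. The sign vectors $-w_d$ are at Hamming distance 4 from one another, and at distance at least 3 from the $w_a$, so no weight is repeated.

Choose corresponding weight vectors $s_a,s_{G,d}\in\Delta$, and $e_H\in V$ with $(e_H,e_{H^c})=1$. In this basis the adjoint of a matrix is given by $(N^\dagger)_{HK}=N_{K^cH^c}$. Write
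$$z=z_0+\varepsilon z_1,\qquad z_0=\sum_a\ell_as_a,\qquad z_1=\sum_{d\in G}z_{G,d}\,s_{G,d},$$
and expand $M_z=M_0+\varepsilon M_1+\cdots$ and $\varphi(z)=J_0+\varepsilon J_1+\cdots$. For $B\subset A$, put $\ell_B=\prod_{a\in B}\ell_a$.

**Lemma 1.** *The bases can be scaled so that*
$$J_0=\ell_A,\qquad J_1=0,\qquad M_0e_{H^c}=\ell_He_H .$$
*The entry $(M_1)_{HK}$ vanishes unless $H,K$ are transverse. In that case, with $G=G(H,K)$,*
$$(M_1)_{HK}=\ell_{H\setminus K}\,Q_{HK},\qquad Q_{HK}=\sum_{d\in G}\gamma_{HK,d}\,z_{G,d}\,\ell_d,\qquad \gamma_{HK,d}\in\mathbb C .$$

*Proof.* Treat $\ell_a$ and $z_{G,d}$ as coordinates on $\Delta$. Give them the multidegrees $\mathbf 1_a$ and $\frac12\mathbf 1_G-\mathbf 1_d$ in $\mathbb Q^A$. The multidegree of a monomial is determined by its degree and its $T$-weight. Thus $J$ has multidegree $\mathbf 1_A$, and $M_{HK}$ has multidegree $\frac12(\mathbf 1_H+\mathbf 1_{K^c})$. Since exponents are integers, only the stated monomials can occur.

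Next we check that $J_0\neq0$, by the argument of Dadok and Kac [DK]. Take the $s_a$ of equal length for a Hermitian form invariant under a compact form compatible with $T$, and put $s=\sum s_a$. No difference $w_a-w_b$ is a root, and $\sum w_a=0$. Hence $\langle Xs,s\rangle=0$ for all $X\in\mathfrak{so}(V)$. By Kempf–Ness [KN] the orbit of $s$ is closed, so $J(s)\ne0$.

A common rescaling of the $s_a$ now gives $J_0=\ell_A$. We have $M_0e_{H^c}=c_H\ell_He_H$, and $M_0^2=J_0\,\mathrm{Id}$ gives $c_Hc_{H^c}=1$. Rescaling $e_H$ and $e_{H^c}$ inversely makes $c_H=1$. ∎

Let $G=\{a,b,c,d\}$, and let $I,I'$ be the other two planes containing $\{a,b\}$. Then
$$\beta=u_I+u_{I'}=\tfrac12(w_a+w_b-w_c-w_d)$$
is a root. The pairs $(G,\{c,d\})$ give all 84 roots in this way. We have $(w_i,\beta)=-1$ exactly for $i=c,d$. Since $\Delta$ is minuscule, a root vector $X_\beta$ satisfies
$$X_\beta z_0=\kappa_c\,\ell_d\,s_{G,c}+\kappa_d\,\ell_c\,s_{G,d},\tag{1}$$
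where $\kappa_c,\kappa_d$ are nonzero numbers depending on $\beta$.

**Lemma 2.** *All $\gamma_{HK,d}$ are nonzero. If $G(H,K)=G$ and $H\cap K$ contains exactly one of $c,d$, then $\gamma_{HK,c}\kappa_c+\gamma_{HK,d}\kappa_d=0$.*

*Proof.* For $z_1=X_\beta z_0$, equivariance gives $M_1=[X_\beta,M_0]$. This matrix is supported on the indices $I,I',I^c,I'^c$, which proves the relation.

Its $(I,I')$ entry is nonzero, so $\gamma_{II',c}$ and $\gamma_{II',d}$ do not both vanish. Every ordered transverse pair occurs as such an $(I,I')$. Hence each $Q_{HK}$ has a nonzero coefficient. The relation links every coefficient indexed by $H\cap K$ to every coefficient indexed by $H^c\cap K^c$, so all four are nonzero. ∎

### 2.2. The picture on a line

From now on fix general forms $\ell_a\in S_1$; in particular, any four are independent. The *line $ab$* is $\{\ell_a=\ell_b=0\}\subset\mathbb P^3$. The *vertex $abc$* is $\{\ell_a=\ell_b=\ell_c=0\}$; we identify it with the triple $\{a,b,c\}$.

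For an ordered pair $(a,b)$, let $\mathcal H_{ab}$ be the set of four planes that contain $a$ but not $b$. Regard it as a complete graph.

Let $G_j=\{a,b,c_j,d_j\}$, for $j=1,2,3$, be the planes containing $a$ and $b$. Put $R_j=\ell_{c_j}\ell_{d_j}$. On the line $ab$ these three quadrics are pairwise coprime and, by generality, linearly independent. Give the two vertices $abc_j$ and $abd_j$ the *colour* $j$. Throughout, $\{j,p,q\}=\{1,2,3\}$.

Each member of $\mathcal H_{ab}$ contains exactly one of $c_j,d_j$ for each $j$. Two members $H,K$ make the same choice for exactly one $j$, and then $G(H,K)=G_j$. Give the edge $HK$ this colour $j$. Each colour consists of two opposite edges.

Order $A$, and let $U$ be the 140-dimensional space of those $z_1$ for which
$$z_{G,d}=\sum_{c\in G,\ c\le d}m^G_{dc}\,\ell_c .$$
For $G=G_j=\{a,b,c,d\}$, rename these coordinates as $r_{abc}=m^G_{dd}$ and, if $c<d$, as $t_{ab,j}=m^G_{dc}$. There is one coordinate $r_v$ for each of the 56 vertices. There are three coordinates $t_j=t_{ab,j}$ for each of the 28 lines.

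We take $z_1\in U$ from now on. The symbol $*$ denotes a nonzero complex number independent of $(r,t)$, and $\doteq$ denotes equality up to such a factor. By Lemma 2, on the line $ab$ all the $Q_{HK}$ of colour $j$ are $\doteq$ a single quadric
$$Q_j=t_jR_j+*\,r_{abc_j}\ell_{d_j}^2+*\,r_{abd_j}\ell_{c_j}^2 .\tag{2}$$

For a matrix of forms $N$, let $N^{ab}$ be its $\mathcal H_{ab}\times\mathcal H_{ab}$ block, restricted to the line $ab$. We use two observations.

**(a)** The rows and columns of $M_0$ indexed by $\mathcal H_{ab}$ vanish on the line. Hence $(M_0N)^{ab}=(NM_0)^{ab}=0$ for every $N$.

**(b)** If $\ell_{H\setminus K}$ divides $N_{HK}$ and $N'_{HK}$ for all $H,K$, then $(NN')^{ab}=N^{ab}N'^{ab}$. Indeed, for $H,K\in\mathcal H_{ab}$, the product $N_{HI}N'_{IK}$ vanishes on the line unless $a\in I$ and $b\notin I$.

Put $\Phi=M_1^{ab}$. By (a) and (b), the $\varepsilon^2$ term of $M^2=J\,\mathrm{Id}$ gives $\Phi^2=J_2\,\mathrm{Id}$ on the line. For an edge $HK$ of colour $j$ we have
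$$\Phi_{HK}\Phi_{KH}\doteq Q_j^2R_pR_q,\qquad\text{so}\qquad J_2|_{ab}=\sum_j *\,Q_j^2R_pR_q .\tag{3}$$
Write $\mathcal H_{ab}=\{H,K,I,I'\}$. Then $\ell_{H\setminus I}\ell_{I\setminus K}=R_j\ell_{H\setminus K}$. Together with $(\Phi^2)_{HK}=0$, this gives
$$\Phi_{HI'}\Phi_{I'K}=-\Phi_{HI}\Phi_{IK},\qquad \frac{\Phi_{HI}\Phi_{IK}}{\Phi_{HK}}\doteq\frac{R_jQ_pQ_q}{Q_j}.\tag{4}$$

## 3. Dominance and irreducibility

Let $\mathcal I\subset S_8$ be the space of octics vanishing on the 28 lines. It is the image of the map
$$\sum\ell'_as_a\longmapsto\sum\ell'_a\,\ell_A/\ell_a\qquad(\ell_a'\in S_1).$$
Indeed, on $\{\ell_a=0\}$ an element of $\mathcal I$ agrees with some $\ell'_a\ell_A/\ell_a$. Subtracting these eight terms leaves a multiple of $\ell_A$.

The kernel of this map is $\{\sum n_a\ell_as_a:\sum n_a=0\}=\mathrm{Lie}(T)z_0$. So $\dim\mathcal I=32-7=25$. Choose a complement $W$ to the kernel, and put $\Sigma=z_0+W+U$. This is an affine space of dimension 165.

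**Proposition 3.** *Let $g\in S_8$ be general. For small $\varepsilon\ne0$, the octic $\ell_A+\varepsilon^2g$ has $2^{140}$ distinct preimages in $\Sigma$ at which $\varphi|_\Sigma$ is étale, and which tend to $z_0$ as $\varepsilon\to0$. In particular, $\varphi$ is dominant.*

*Proof.* For $(z',z_1)\in W\times U$, the expression
$$\psi_\varepsilon(z',z_1)=\varepsilon^{-2}\bigl(\varphi(z_0+\varepsilon^2z'+\varepsilon z_1)-\ell_A\bigr)$$
is polynomial in $\varepsilon$. The map $\psi_0$ is the sum of the isomorphism $W\to\mathcal I$ and of $J_2:U\to S_8$.

Suppose $J_2(z_1)\in\mathcal I$. Evaluating (3) at the vertices gives $r=0$. Then (3) becomes $R_1R_2R_3\sum *\,t_j^2R_j=0$, so $t=0$.

Thus $J_2:U\to S_8/\mathcal I$ is a homogeneous quadratic map between spaces of dimension 140 that vanishes only at the origin. It is therefore finite of degree $2^{140}$. So $g$ has $2^{140}$ preimages under $\psi_0$, at each of which $d\psi_0$ is invertible. The implicit function theorem completes the proof. ∎

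Call $M_z$ *irreducible* if no proper nonzero subspace of $V$ is invariant under all its values.

**Proposition 4.** *For general $z$, the matrix $M_z$ is irreducible.*

*Proof.* Reducibility is a closed condition. Suppose it always holds, and take $z=z_0+\varepsilon z_1$ with $z_1\in U$ general. Along a sequence $\varepsilon\to0$, invariant subspaces converge to a proper nonzero $M_0$-invariant subspace $V'$.

The 14 quartics $\ell_H$ are independent, since only $\ell_{G^c}$ is nonzero at a vertex $v\subset G$. Hence $V'$ is a sum of blocks $\langle e_H,e_{H^c}\rangle$. Let $V''$ be the sum of the other blocks. Our invariant subspaces are the graphs of maps $B_\varepsilon:V'\to V''$ with $B_\varepsilon\to0$. In block notation for $M_z$, invariance reads
$$M_{21}+M_{22}B_\varepsilon-B_\varepsilon M_{11}-B_\varepsilon M_{12}B_\varepsilon=0 .$$
Choose $e_K\in V'$, $e_H\in V''$, $a\in H\cap K$ and $b\notin H\cup K$. By (a), the $(H,K)$ entry of this equation on the line $ab$ is $\varepsilon\Phi_{HK}+o(\varepsilon)=0$. This contradicts $\Phi_{HK}\ne0$. ∎

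## 4. Rigidity

Put
$$Z(z)=\{N\in\mathrm{End}(V)\otimes S_4:\ M_zN+NM_z=0\}.$$

**Proposition 5.** *For general $z$, one has $\dim Z(z)\le195$.*

We use the following standard fact. A subspace of $\mathbb C((\varepsilon))^n$ has the same dimension as its *limit*, the reduction modulo $\varepsilon$ of its intersection with $\mathbb C[[\varepsilon]]^n$.

### 4.1. Reduction to the lines

A matrix $N$ lies in $Z(z_0)$ exactly when $\ell_HN_{H^cK^c}+\ell_KN_{HK}=0$ for all $H,K$. Equivalently,
$$N_{HK}=\ell_{H\setminus K}P_{HK},\qquad P_{H^cK^c}=-P_{HK},\qquad \deg P_{HK}=|H\cap K| .\tag{5}$$
Since $J_1=0$, we have $M_1\in Z(z_0)$.

Let $\rho(N)$ be the collection of all the blocks $N^{ab}$. The condition $\rho(N)=0$ says that, for $K\neq H^c$, the form $P_{HK}$ vanishes on the reduced complete intersection $\ell_{H\cap K}=\ell_{H^c\cap K^c}=0$. By degree, $P_{HK}$ is then a linear combination of these two forms.

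Up to complementation there are 98 pairs $(H,K)$. Seven of them have $K=H^c$, and for these $P_{HK}$ is a scalar. Hence, on $Z(z_0)$,
$$\dim\ker\rho=2\cdot91+7=189 .$$

Now consider the limit of $Z(z_0+\varepsilon z_1)$. It lies in $Z(z_0)$ and is stable under $\dagger$. Each of its elements $N$ satisfies $M_1N+NM_1+M_0N'+N'M_0=0$ for some $N'$. By (a) and (b),
$$\Phi N^{ab}+N^{ab}\Phi=0\quad\text{for all }(a,b).\tag{6}$$
Let $Y^\pm$ be the space of $N\in Z(z_0)$ that satisfy (6) and $N^\dagger=\pm N$. By semicontinuity, Proposition 5 follows once we show that, for general $z_1\in U$,
$$\rho(Y^+)=0,\qquad\dim\rho(Y^-)\le6 .$$

For $N\in Y^\pm$, put $\alpha_H=N_{HH}$. For transverse $H,K$, put $x_{HK}=P_{HK}/Q_{HK}$. By (5) and the self-adjointness of $M_1$,
$$\alpha_{H^c}=-\alpha_H,\qquad x_{HK}=x_{H^cK^c}=\pm x_{KH}.\tag{7}$$
Write $\mathcal H_{ab}=\{H,K,I,I'\}$, with $HK$ of colour $j$. By (4), the $(H,K)$ entry of (6) is
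$$Q_j(\alpha_H+\alpha_K)\doteq R_jQ_pQ_q\,\bigl(x_{HI}+x_{IK}-x_{HI'}-x_{I'K}\bigr).\tag{8}$$

### 4.2. The self-adjoint part

Let $N\in Y^+$. Then $\alpha_H=\alpha_{H^c}=-\alpha_H$, so $\alpha=0$. Apply (8) to the edges $HK$ and $II'$:
$$x_{HI}+x_{IK}=x_{HI'}+x_{I'K},\qquad x_{IH}+x_{HI'}=x_{IK}+x_{KI'} .$$
Adding gives $x_{HI}=x_{KI'}$. So on the line $ab$ the function $x$ depends only on the colour, say $x_j=P_j/Q_j$ with $P_j$ a quadric.

By (3), a diagonal entry of (6) reads $\sum_j *\,P_jQ_jR_pR_q=0$. Since $R_j$ is coprime to $Q_jR_pR_q$, we get $P_j=n_jR_j$ with $n_j\in\mathbb C$. It follows that $\sum *\,n_jQ_j=0$. The $Q_j$ are independent for general $(r,t)$, so all $n_j$ vanish. Hence $\rho(Y^+)=0$.

### 4.3. The skew-adjoint part

The space $Y^-$ is the kernel of a linear map depending linearly on $(r,t)$, and its intersection with $\ker\rho$ is independent of $(r,t)$. It therefore suffices to bound $\dim\rho(Y^-)$ over $\mathbb C((\delta))$ at the point $(\delta r,t)$, where $(r,t)$ is a general complex point. At this point $Q_j\equiv t_jR_j \pmod\delta$.

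**Step 1. Coordinates.** For transverse $H,K$, the four lines $ab$ with $H,K\in\mathcal H_{ab}$ form a quadrilateral. Its vertices are the four triples $v\subset G(H,K)$. The form $Q_{HK}$ does not vanish at them, and we put $\xi_{HK}(v)=x_{HK}(v)$.

On such a line $ab$, if $HK$ has colour $p$, there is a unique expression
$$x_{HK}=\lambda^{ab}_{HK}+\delta\,\frac{D_{HK}}{Q_p},\qquad D_{HK}\in\langle\ell_{c_p}^2,\ell_{d_p}^2\rangle ,$$
with $\lambda^{ab}_{HK}$ a scalar. The form $D_{HK}$ is determined by its values at the two vertices $v$ of colour $p$. By (2), these values are
$$D_{HK}(v)=\frac{Q_p(v)}{\delta}\,\bigl(\xi_{HK}(v)-\lambda^{ab}_{HK}\bigr),\qquad \frac{Q_p(v)}{\delta}\doteq r_v .\tag{9}$$

If all $\xi$ and $\lambda$ vanish, then $x=0$ on every line. By (8), the pairwise sums of the four $\alpha_H$ then vanish on the line, so $\rho(N)=0$. Thus $(\xi,\lambda)$ embeds $\rho(Y^-)$ in some $\mathbb C((\delta))^n$.

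We bound the dimension of the limit of this subspace. So assume that $\xi$ and $\lambda$ have entries in $\mathbb C[[\delta]]$. A bar denotes reduction modulo $\delta$.

**Step 2. Notation.** For each line choose an order $(a,b)$. For each colour $j$ choose one edge $\{H,K\}$ of that colour in $\mathcal H_{ab}$, and put $\sigma_j=\alpha_H+\alpha_K$.

If $\theta$ is an antisymmetric function on the edges of colour $p\neq j$, let $\theta[j,p]$ be its sum over those two edges, both oriented away from $\{H,K\}$. Equation (8) becomes
$$Q_j\sigma_j\doteq R_j\Bigl(\bigl(\lambda[j,p]-\lambda[j,q]\bigr)Q_pQ_q+\delta\bigl(D[j,p]\,Q_q-D[j,q]\,Q_p\bigr)\Bigr).\tag{10}$$
Since $Q_j$ and $R_j$ are coprime over $\mathbb C((\delta))$, equation (8) also shows that $R_j$ divides $\alpha_H+\alpha_K$ on the line, for every edge $HK$ of colour $j$. Hence, for transverse $H,K$,
$$\alpha_H(v)+\alpha_K(v)=0\quad\text{whenever } v\subset G(H,K).\tag{11}$$

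Let $\mathcal E$ be the set of triples $(ab,j,v)$, where $v$ is a vertex of the line $ab$ whose colour $p$ differs from $j$. Let $\mathcal B\subset\mathbb C^{\mathcal E}$ be the subspace of vectors
$$\bigl(\xi'(v)[j,p]-\mu_{ab,j}\bigr)_{(ab,j,v)} .$$
Here the $\mu_{ab,j}$ are arbitrary numbers. The $\xi'_{HK}(v)$, for $v\subset G(H,K)$, are arbitrary numbers subject to $\xi'_{HK}=\xi'_{H^cK^c}=-\xi'_{KH}$. The subspace $\mathcal B$ does not depend on $(r,t)$.

**Step 3. A conservation law.** Represent the vertex $abc$ by the vector $v_{abc}\in\mathbb C^4$ defined by $\ell(v_{abc})=\det(\ell_a,\ell_b,\ell_c,\ell)$ for $\ell\in S_1$. For a quartic $\alpha$, set
$$\mathrm{Res}_{abc}(\alpha)=\frac{\alpha(v_{abc})}{\ell_{A\setminus\{a,b,c\}}(v_{abc})}.$$
This is homogeneous of degree $-1$ in $v_{abc}$, so it is alternating in $a,b,c$. The residue theorem on the line $ab$ gives $\sum_c\mathrm{Res}_{abc}(\alpha)=0$. In an affine coordinate this is Lagrange's identity $\sum_c\alpha(\theta_c)/\prod_{i\ne c}(\theta_c-\theta_i)=0$ for six points.

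Define a vector $y$, indexed by $\mathcal E$, by $y_{ab,j,abc}=\mathrm{Res}_{abc}(\sigma_j)$.

*Claim: $y$ is orthogonal to $\mathcal B$ for the standard bilinear form.*

The coefficient of $\mu_{ab,j}$ in the pairing vanishes by the residue theorem, because $\sigma_j$ vanishes at the two vertices of colour $j$.

It remains to treat the terms in $\xi'(v)$ for a fixed vertex $v=abc$. Let $G=\{a,b,c,d\}$ be the plane containing $v$. For a two-element subset $\omega\subset G$, let $H,H'$ be the other two planes containing $\omega$, and put
$$\tau_\omega=\mathrm{Res}_{abc}(\alpha_H)\,\xi'_{HH'}(v).$$
By (11), this does not depend on the order of $H,H'$. Passing to complementary planes and using (7) gives $\tau_{G\setminus\omega}=-\tau_\omega$.

Write $\mathcal H_{ab}=\{H,H',K,K'\}$, with $H\cap H'=\{a,d\}$ and $K\cap K'=\{a,c\}$. The two colours different from that of $v$ are represented by the edges $HK$ and $HK'$. By (11), replacing either edge by its opposite changes the sign of both factors in the corresponding term of the pairing. So the line $ab$ contributes
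$$\mathrm{Res}_{abc}(\alpha_H+\alpha_K)\,(\xi'_{HH'}+\xi'_{KK'})+\mathrm{Res}_{abc}(\alpha_H-\alpha_K)\,(\xi'_{HH'}-\xi'_{KK'}).$$
This equals $2(\tau_{ad}+\tau_{ac})=2(\tau_{ad}-\tau_{bd})$. The order $(b,a)$ gives the same value, since $\mathrm{Res}$ is alternating. The contributions of the lines $ab$, $bc$, $ca$ therefore add up to zero, which proves the claim.

**Step 4. The leading term.** On the line $ab$ write $\sigma_j=R_jh_j$, and cancel $R_j$ in (10). The right side then has coefficients in $\mathbb C[[\delta]]$. Since $\bar Q_j\ne0$, so does $h_j$. Reducing modulo $\delta$ gives
$$t_jR_j\bar h_j\doteq\bigl(\bar\lambda[j,p]-\bar\lambda[j,q]\bigr)\,t_pt_qR_pR_q .$$
As $R_j$ is coprime to $R_pR_q$, both sides vanish. So $\bar h_j=0$, and we may define
$$\mu_{ab,j}:=\bar\lambda[j,p]=\bar\lambda[j,q].\tag{12}$$

Now divide the same equation by $\delta$, reduce modulo $\delta$, and evaluate at a vertex $v$ of colour $p$. Every term containing $\bar Q_p=t_pR_p$ vanishes. What remains is
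$$t_j\,\overline{(\sigma_j/\delta)}(v)\doteq t_q\,R_q(v)\,\bar D[j,p](v).$$
Let $\eta\in\mathcal B$ be the vector defined by $(\bar\xi,\mu)$. By (9), we have shown that
$$\overline{y/\delta}=C\eta,$$
where $C$ is a diagonal matrix, independent of $N$, with entries
$$C_{ab,j,v}\doteq r_v\,\frac{t_{ab,q}}{t_{ab,j}} .$$
By Step 3, $C\eta$ is orthogonal to $\mathcal B$.

**Step 5. For general $(r,t)$, the form $C$ is nondegenerate on $\mathcal B$.** The entries of $C$ are nonzero multiples of pairwise distinct Laurent monomials. Substitute powers of a single variable for $(r,t)$ so that the entries have pairwise distinct degrees.

Let $B$ be a matrix whose columns form a basis of $\mathcal B$. By the Cauchy–Binet formula,
$$\det(B^{T}CB)=\sum_{F}\det(B_F)^2\prod_{i\in F}C_i ,$$
where $F$ runs over the bases of the row matroid of $B$. A matroid whose elements have distinct weights has a unique basis of minimum weight. So exactly one term has lowest degree, and the determinant is not identically zero.

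Together with Step 4, this gives $\eta=0$.

**Step 6. Conclusion.** Let $v$ be a vertex of colour $p$ on the line $ab$. The equation $\eta=0$ says that $\bar\xi(v)[j,p]=\bar\lambda[j,p]$ for both colours $j\ne p$. Up to sign, these two expressions are the sum and the difference over the two edges of colour $p$. Hence $\bar\xi_{HK}(v)=\bar\lambda^{ab}_{HK}$ for each of these edges. By (7), the same holds for the order $(b,a)$.

Going around the quadrilateral of $(H,K)$, we see that all eight reduced coordinates of $x_{HK}$ equal one number $\nu_{HK}$. These numbers satisfy $\nu_{HK}=\nu_{H^cK^c}=-\nu_{KH}$.

By (12), $\nu$ sums to zero around each 4-cycle of each graph $\mathcal H_{ab}$. The 4-cycles span the complex cycle space of the complete graph on four vertices, so $\nu$ also sums to zero around each triangle. Three planes with independent linear parts always lie in some $\mathcal H_{ab}$: take for $a$ their common point, and for $b$ the common point of their complements.

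For $H=\{k=i\}$ and $K=\{l=i'\}$, write $\nu_{HK}=\nu^+_{kl}+(-1)^{i+i'}\nu^-_{kl}$. Apply the triangle relations for independent $k,l,m$ and all choices of constant terms. They give $\nu^-=0$ and
$$\nu^+_{kl}+\nu^+_{lm}+\nu^+_{mk}=0 .$$

Fix $k$, and suppose that the six numbers $\nu^+_{kl}$ vanish. Then $\nu^+_{lm}=0$ whenever $l+m\ne k$. If $l+m=k$, the relation for $l,m,n$ with $n\notin\{k,l,m\}$ gives $\nu^+_{lm}=0$ as well.

So the limit has dimension at most six. This proves Proposition 5. ∎

## 5. Proof of parts 1 and 2

Let $\mathcal G\subset\Delta\otimes S_1$ be a dense invariant open set on which Propositions 4 and 5 hold.

**Finiteness.** Let $z\in\mathcal G$. By Schur's lemma its stabilizer acts on $V$ by scalars, so the stabilizer is finite.

The orbit of $z$ is also closed. Otherwise, by the Hilbert–Mumford criterion [K], $z$ would have a limit under a nontrivial one-parameter subgroup. Then $M_z$ would preserve the associated weight filtration of $V$, contradicting irreducibility.

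By Proposition 3, a general fibre of $\varphi$ is nonempty, of pure dimension $256-165=91$. It meets the complement of $\mathcal G$ in dimension at most 90. Each component thus contains a closed orbit of dimension $91=\dim\mathrm{Spin}$, and so equals that orbit. This proves part 1. It also shows that a general fibre lies entirely in $\mathcal G$.

**Sphericity.** Endomorphisms of $E_z$ are constant matrices commuting with $M_z$, so they are scalars.

The direct image of a self-extension of $E_z$ splits as an extension of $\mathcal O_{\mathbb P^3}$-modules, because $H^1(\mathcal O_{\mathbb P^3})=0$. On it, $y$ acts by a matrix
$$\begin{pmatrix}M_z&N\\0&M_z\end{pmatrix}.$$
The relation $y^2=f$ means that $N\in Z(z)$. Changing the splitting adds to $N$ an element of $[M_z,\mathrm{End}\,V]$. Therefore
$$\mathrm{Ext}^1(E_z,E_z)=Z(z)/[M_z,\mathrm{End}\,V].$$
The denominator has dimension $196-1=195$, so this group vanishes by Proposition 5. Since $K_{X_f}$ is trivial, Serre duality gives $\mathrm{Ext}^2=0$ and $\mathrm{Ext}^3=\mathbb C$.

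**Stability.** The functor $\pi_*$ preserves Hilbert polynomials. A proper nonzero saturated subsheaf $F\subset E_z$ with slope at least that of $E_z$ therefore gives a saturated subsheaf $\pi_*F\subset V\otimes\mathcal O$ of nonnegative degree.

Its determinant injects into a trivial bundle. So the degree is zero and the Plücker coordinates are constant, that is, $\pi_*F=V'\otimes\mathcal O$. The subspace $V'$ is $M_z$-invariant, a contradiction. This proves part 2. ∎

## 6. Reconstruction: proof of part 3

We need the following further facts from [AM, §§2.1–2.3].

* The map $M$ factors equivariantly through an equivariant quadratic map $\Omega:\Delta\to\wedge^3V$.
* If $J(s)\ne0$, the eigenspaces $V_\pm$ of $M(s)$ are orthogonal and seven-dimensional. Moreover $\Omega(s)=\Omega_++\Omega_-$, where $\Omega_\pm\in\wedge^3V_\pm$ are generic three-forms.
* The connected stabilizer of such an $s$ is $G_2\times G_2$. It acts on $\Delta$ as $(\mathbf 1\oplus\mathbf 7)\otimes(\mathbf 1\oplus\mathbf 7)$.

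It follows that $G_2\times G_2$ is also the connected stabilizer of $\Omega(s)$. Its fixed space in $\Delta$ is the line $\mathbb Cs$. So $\Omega(s)$, up to a scalar, determines this line.

**Lemma 6.** *For general $z$, the skew-adjoint matrices of quadrics commuting with $M_z$ are exactly the contractions $\iota_e(\Omega\circ z)$, for $e\in V$.*

*Proof.* Off the octic surface, contraction maps $V_\pm$ injectively into $\wedge^2V_\pm$. So the contractions commute with $M_z$ and form a space of dimension 14. It remains to bound the dimension from above.

Let $N$ lie in the limit of these spaces along $z_0+\varepsilon z_1$, with $z_1\in U$ general. Commutation with $M_0$ and skew-adjointness give
$$N_{HK}=\ell_{H\setminus K}\,n_{HK},\qquad n_{HK}=n_{H^cK^c}=-n_{KH}.$$
Thus $n_{HK}$ is a scalar for transverse pairs, and is zero otherwise. For each plane $G$ this leaves three scalars, one for each partition $\{H\cap K,\,H^c\cap K^c\}$ of $G$ into pairs.

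As in (6), the block $N^{ab}$ commutes with $\Phi$. Put $x_{HK}=n_{HK}/Q_{HK}$. By (4), the $(H,K)$ entry of the commutator gives
$$x_{HI}+x_{I'K}=x_{IK}+x_{HI'} .$$
One side is a scalar multiple of $1/Q_p$ and the other of $1/Q_q$, so both vanish. This is a relation, with nonzero coefficients, between the scalars of the two partitions of $G_p$ that separate $a$ from $b$. As $a,b$ vary, at most one free scalar remains for each plane. The dimension is therefore at most 14. ∎

Shrink $\mathcal G$ so that Lemma 6 holds on it. Points in one orbit clearly give isomorphic bundles. Conversely, suppose $E_z\simeq E_{z'}$. Then $M_{z'}=gM_zg^{-1}$ for some $g\in GL(V)$. The matrix $g^\dagger g$ commutes with $M_z$, so we may rescale $g$ to lie in $O(V)$.

We claim that $g\in SO(V)$. Consider the connected set $\{J=0,\ dJ\ne0\}\subset\Delta$. There $M^2=0$, while differentiating $M^2=J\,\mathrm{Id}$ gives $\operatorname{rank}M\ge7$. So $\ker M=\operatorname{im}M$ is maximal isotropic, and its family is constant on this set. At a point of the smooth surface $f=0$, the map $g$ therefore sends a maximal isotropic subspace to one of the same family. This proves the claim.

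After acting by $\mathrm{Spin}$, we may assume $M_{z'}=M_z$. By Lemma 6 there is $h\in GL(V)$ such that
$$\iota_e(\Omega\circ z')=\iota_{he}(\Omega\circ z)\quad\text{for all }e\in V.$$
At each point off the surface, this forces $h$ to preserve $V_\pm$. So $h$ commutes with $M_z$ and is a scalar.

Hence $z$ and $z'$ are pointwise proportional. They are injective linear maps, since $f$ is smooth, so $z'=cz$ for a scalar $c$. From $M_{z'}=M_z$ we get $c^4=1$. The centre of $\mathrm{Spin}$ acts on $\Delta$ by the fourth roots of unity, so $z$ and $z'$ lie in the same orbit. ∎

## 7. Counting: proof of part 4

Scale the $\ell_a$ to have equal Hermitian length. The Kempf–Ness argument of Lemma 1 then shows that the orbit of $z_0\in\Delta\otimes S_1$ is closed.

**The stabilizer.** Since the $\ell_H$ are independent, the stabilizer $\Gamma$ of $z_0$ commutes with each elementary matrix $e_{H^c}\mapsto e_H$. It therefore lies in $T$, and $\Gamma=\bigcap\ker w_a$.

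Its character group is generated by the $u_H$. Modulo the $w_a$, we have $2u_H\equiv0$ and $u_{H^c}\equiv u_H$. For transverse $H,K$ we also have $u_H+u_K\equiv u_{H\triangle K}$. So the character group is a quotient of $\mathbb F_2^3$, and $|\Gamma|\le8$.

**The slice.** The space $W\oplus U$ is $\Gamma$-stable. By (1) and the choice of $W$, it is complementary to $\mathfrak{so}(V)z_0$. By Luna's slice theorem [L], the map
$$\Sigma/\Gamma\longrightarrow(\Delta\otimes S_1)/\!/\mathrm{Spin}$$
is étale at the image of $z_0$, hence injective on an analytic neighbourhood of it. The $2^{140}$ points of Proposition 3 thus have at least $2^{137}$ distinct images in the quotient.

**Relabelling.** The set of eight forms carries $8!/|AGL_3(\mathbb F_2)|=30$ affine structures, with distinct systems of planes. Each gives a point $z_0$ over the same octic $\ell_A$.

These 30 closed orbits are distinct. Indeed, $M_0$ is a sum of seven irreducible $2\times2$ blocks, which its conjugacy class determines up to isomorphism. The entries of a block span the pencil $\langle\ell_H,\ell_{H^c}\rangle$, whose 16 base lines determine the partition $\{H,H^c\}$. Distinct closed orbits have distinct images in the quotient.

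Choose $g$ general for all 30 structures, and $\varepsilon$ small. Then $\ell_A+\varepsilon^2g$ has at least $30\cdot2^{137}=15\cdot2^{138}$ preimages with distinct images in the quotient. The map $\varphi$ is a submersion at each of them, so the same bound holds for all octics in an analytic neighbourhood. This neighbourhood is Zariski dense, and the number of components of a general fibre is constant. This proves part 4. ∎

**Remark.** Abuaf and Manivel count linear sections, that is, subspaces $z(\mathbb C^4)$ up to $\mathrm{Spin}$. A general octic surface has no nontrivial projective automorphism, so the subspace determines $z\in\varphi^{-1}(f)$ up to an eighth root of unity. The fourth roots of unity act through the centre of $\mathrm{Spin}$. Their number $N$ is therefore finite and at least $15\cdot2^{137}$.

## References

[A] R. Abuaf, *On quartic double fivefolds and the matrix factorizations of exceptional quaternionic representations*, Ann. Inst. Fourier 70 (2020), 1403–1430.

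[AM] R. Abuaf, L. Manivel, *Gradings of Lie algebras, magical spin geometries and matrix factorizations*, Represent. Theory 25 (2021), 527–542. Section numbers refer to arXiv:1901.07252.

[B] A. Beauville, *Determinantal hypersurfaces* (with an appendix by F.-O. Schreyer), Michigan Math. J. 48 (2000), 39–64.

[DK] J. Dadok, V. Kac, *Polar representations*, J. Algebra 92 (1985), 504–524.

[IM1] A. Iliev, L. Manivel, *Fano manifolds of Calabi–Yau Hodge type*, J. Pure Appl. Algebra 219 (2015), 2225–2244.

[IM2] A. Iliev, L. Manivel, *On cubic hypersurfaces of dimensions 7 and 8*, Proc. London Math. Soc. 108 (2014), 517–540.

[K] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978), 299–316.

[KN] G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732, Springer, 1979, 233–243.

[L] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973), 81–105.

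[SK] M. Sato, T. Kimura, *A classification of irreducible prehomogeneous vector spaces and their relative invariants*, Nagoya Math. J. 65 (1977), 1–155.

[V] R. Vacca, *Ulrich bundles on double coverings of projective space*, arXiv:2507.09345.
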